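\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\oev}{\mathrm{o}^{\mathrm{even}}}
\newcommand{\core}{\mathrm{core}_t}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Factorization of twisted classical characters]
{A short proof of the factorization of classical characters
twisted by roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

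\begin{document}

\begin{abstract}
Let $\omega$ be a primitive $t$th root of unity. Ayyer and Kumari showed that
a character of $\Sp_{2tn}$, $\Orth_{2tn}$ or $\SO_{2tn+1}$ indexed by a
partition, evaluated at the $tn$ variables $\omega^k x_i$, is either zero or a
signed product of characters of smaller groups. We give one short proof for
all three groups and all $t$, including the vanishing criterion and the signs.
Each column of the large Weyl determinant is the image of a column of a small
Weyl determinant under a linear map that does not depend on the partition, and
the theorem follows by taking the wedge product of the columns. The only
inputs are Weyl's formulas and the elementary description of partitions by
beta sets.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Littlewood and Richardson~\cite{LR,Lit}, found again by
Prasad~\cite{Pra}, evaluates the Schur polynomial $s_\lambda$ at the variables
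$\omega^k x_i$, $0\le k<t$, $1\le i\le n$. The value is zero unless $\lambda$
has empty $t$-core, and is then a signed product of Schur polynomials indexed
by the $t$-quotient. Ayyer and Kumari~\cite{AK} proved the analogue for
symplectic and orthogonal characters, stated below as Theorem~\ref{thm:main}.
Lecouvey~\cite{Lec} had earlier obtained a version in terms of branching
coefficients, with $t$ odd in types C and D. See~\cite{Alb25} for more history,
including Mizukawa's work on $t=2$.

We know of three proofs of the complete statement. The proof in~\cite{AK}
treats the three Weyl determinants in turn, using block row operations and
identities for block determinants, and translates the outcome into a condition
on the core through a sequence of lemmas on beta sets. Albion~\cite{Alb23}
simplified the argument by passing to universal characters and their
Jacobi--Trudi determinants, quoting the lemmas on cores from~\cite{AK}. His
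second proof~\cite{Alb25} is uniform in the type and covers a larger family of
symmetric functions, which we do not consider. It rests on expansions into skew
Schur functions, the skew version of Littlewood's theorem, and a description of
the cores and quotients of $z$-asymmetric partitions. In related work,
Karmakar~\cite{Kar} reproved the type A case by cancellation in the Weyl group,
and Nadimpalli, Pattanayak and Prasad~\cite{NPP} evaluated characters of
reductive groups at principal torsion elements.

In this note we show that the large determinant need not be reduced or expanded
at all. By Lemma~\ref{lem:fold}, its columns are already linear images of the
columns of the small Weyl determinants. Vanishing then says that too many
vectors lie in a small subspace, and factorization says that linear maps
respect wedge products. The linear maps are the same for the numerator and the
denominator, so we never invert them or compute a determinant involving them.
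There are no row operations, no sums over roots of unity and no symmetric
function identities. The three types are handled together, and the facts about
cores reduce to one short lemma.

Several ingredients are inherited. Sorting the columns by residue goes back to
Littlewood and Richardson. The pairing of residues appears in~\cite{Lec,AK},
and the way two quotients combine into one weight of $\GL_{2n}$ is as
in~\cite[Lemma~3.14]{AK}. The statement of Lemma~\ref{lem:core} is
from~\cite[Section~3.1]{AK}, and our proof of it uses the coordinates on cores
of Garvan, Kim and Stanton~\cite{GKS}. Writing alternants as wedge products is
standard. Our contribution is to put Lemma~\ref{lem:fold} in place of the
determinant evaluations.

Section~\ref{sec:summary} contains the definitions and statements, and
Section~\ref{sec:background} contains two lemmas. Section~\ref{sec:schur}
illustrates the method on Littlewood's two Schur factorizations; it is not
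needed afterwards. The main theorem is proved in Section~\ref{sec:other}.

\section{Summary of results}\label{sec:summary}

Fix integers $t\ge2$ and $n\ge1$, a primitive $t$th root of unity $\omega$, and
indeterminates $X=(x_1,\dots,x_n)$ and $x$. We work over the field
$K=\mathbb{C}(X,x)$ and put
\[
Z=(X,\omega X,\dots,\omega^{t-1}X),\qquad
Y=(x_1^t,\dots,x_n^t),\qquad \Yb=(x_1^{-t},\dots,x_n^{-t}).
\]

The \emph{beta set} of a partition $\nu$ of length $\ell(\nu)\le N$ is
$\beta(\nu,N)=(\nu_j+N-j)_{1\le j\le N}$. For a sequence $g=(g_k)_{k\ge0}$ of
Laurent polynomials and a tuple $W=(w_1,\dots,w_N)$, set
\begin{equation}\label{weyl}
\chi^g_\nu(W)=
\frac{\det\bigl(g_{\nu_j+N-j}(w_i)\bigr)_{1\le i,j\le N}}
     {\det\bigl(g_{N-j}(w_i)\bigr)_{1\le i,j\le N}}.
\end{equation}
Weyl's formulas~\cite[Section~24.2]{FH}, after a power of $w_i$ is cancelled
from row $i$, say that the classical characters are of this form:
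\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{group} & \GL_N & \Sp_{2N} & \SO_{2N+1} & \Orth_{2N}\\ \hline
\chi^g & s & \spc & \so & \oev\\ \hline
g_k(u) & u^k & u^k-u^{-k-2} & u^k-u^{-k-1} & u^k+u^{-k},\ \text{but } g_0=1
\end{array}
\]
We write $\so^-$ for $\chi^g$ when $g_k(u)=u^k+u^{-k-1}$. The substitution
$u\mapsto-u$ shows that $\so^-_\nu(W)=(-1)^{|\nu|}\so_\nu(-W)$.

For $s$, the denominator in \eqref{weyl} is the Vandermonde determinant, which
is nonzero when the $w_i$ are distinct. In the other cases, by Weyl's
denominator formula, it is a nonzero monomial times factors of the form
$w_i\pm1$, $w_i-w_j$ and $w_iw_j-1$ with $i\ne j$. So it is nonzero at $Y$ and
at $Z$.

We recall cores and quotients from~\cite[Chapter~I.1, Example~8]{Mac}. Let
$\ell(\lambda)\le N$, where $N=tn$ except in Theorem~\ref{thm:schur1}. For
$0\le p<t$, let $n_p$ be the number of entries of $\beta(\lambda,N)$ congruent
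to $p$ modulo $t$, and write them as $tk_1+p>\dots>tk_{n_p}+p$. The
\emph{$t$-quotient} $(\lambda^{(0)},\dots,\lambda^{(t-1)})$ is defined by
\[
\beta(\lambda^{(p)},n_p)=(k_1,\dots,k_{n_p}).
\]
The \emph{$t$-core} $\core(\lambda)$ is the partition with beta set
$\{tk+p: 0\le p<t,\ 0\le k<n_p\}$. Let $\sigma_\lambda$ be the permutation that
sorts $\beta(\lambda,N)$ by residue in the order $0,1,\dots,t-1$, keeping
entries with equal residues in decreasing order. If $n_p+n_q=2n$, we define a
partition with $2n$ parts, some possibly zero, by
\[
\mu_{p,q}=\lambda^{(q)}_1+
\bigl(\lambda^{(p)}_1,\dots,\lambda^{(p)}_{n_p},
-\lambda^{(q)}_{n_q},\dots,-\lambda^{(q)}_1\bigr),
\]
where $\lambda^{(q)}_1$ is added to every entry.

The first two statements are the classical ones for type A.

\begin{thm}[{\cite[Section~7.3]{Lit}, \cite{Pra}}]\label{thm:schur}
Let $\ell(\lambda)\le tn$. Then $s_\lambda(Z)=0$ unless $\core(\lambda)$ is
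empty, in which case
\[
s_\lambda(Z)=(-1)^{\binom t2\binom{n+1}2}\sgn(\sigma_\lambda)
\prod_{p=0}^{t-1}s_{\lambda^{(p)}}(Y).
\]
\end{thm}

\begin{thm}[{\cite[Chapter~VII]{Lit}, in the form given in \cite{AK}}]
\label{thm:schur1}
Let $\ell(\lambda)\le N=tn+1$. Then $s_\lambda(Z,x)=0$ unless
$\core(\lambda)=(c)$ for some $0\le c<t$, in which case
\[
s_\lambda(Z,x)=(-1)^{\binom t2\binom{n+1}2+cn}\sgn(\sigma^c_\lambda)\,
x^c\,s_{\lambda^{(c)}}(Y,x^t)\prod_{p\ne c}s_{\lambda^{(p)}}(Y).
\]
Here $\sigma^c_\lambda$ is defined like $\sigma_\lambda$, with the residue $c$
moved to the front.
\end{thm}

The \emph{rank} of a partition $\kappa$ is the number $r$ of indices $i$ with
$\kappa_i\ge i$. Its \emph{Frobenius coordinates} $(\alpha\,|\,\gamma)$ are
$\alpha_i=\kappa_i-i$ and $\gamma_i=\kappa'_i-i$ for $1\le i\le r$, where
$\kappa'$ is the conjugate partition. As in~\cite{AK}, $\kappa$ is
\emph{$z$-asymmetric} if $\gamma_i=\alpha_i+z$ for all $i$. For $z=1,-1,0$ such
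partitions are called \emph{symplectic}, \emph{orthogonal} and
\emph{self-conjugate} respectively. Here is the main theorem.

\begin{thm}[{Ayyer--Kumari \cite[Theorems~2.11, 2.15 and~2.17]{AK}}]
\label{thm:main}
Let $\ell(\lambda)\le tn$, and let $r$ be the rank of $\core(\lambda)$.
\begin{enumerate}
\item We have $\spc_\lambda(Z)\ne0$ if and only if $\core(\lambda)$ is
symplectic. In that case
\begin{gather*}
\spc_\lambda(Z)=(-1)^\epsilon\sgn(\sigma_\lambda)\,\spc_{\lambda^{(t-1)}}(Y)
\prod_{p=0}^{\floor{(t-3)/2}}s_{\mu_{p,t-2-p}}(Y,\Yb)\times
\begin{cases}\so_{\lambda^{(t/2-1)}}(Y)&t\text{ even},\\
1&t\text{ odd},\end{cases}\\
\epsilon=\sum_{q=\floor{t/2}}^{t-2}\binom{n_q+1}2+
\begin{cases}\frac{n(n+1)}2+nr&t\text{ even},\\ 0&t\text{ odd}.\end{cases}
\end{gather*}

\item We have $\oev_\lambda(Z)\ne0$ if and only if $\core(\lambda)$ is
orthogonal. In that case
\begin{gather*}
\oev_\lambda(Z)=(-1)^\epsilon\sgn(\sigma_\lambda)\,\oev_{\lambda^{(0)}}(Y)
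\prod_{p=1}^{\floor{(t-1)/2}}s_{\mu_{p,t-p}}(Y,\Yb)\times
\begin{cases}\so^-_{\lambda^{(t/2)}}(Y)&t\text{ even},\\
1&t\text{ odd},\end{cases}\\
\epsilon=\sum_{q=\floor{t/2}+1}^{t-1}\binom{n_q}2+
\begin{cases}\frac{n(n+t-1)}2+nr&t\text{ even},\\
\frac{(t-1)n}2&t\text{ odd}.\end{cases}
\end{gather*}

\item We have $\so_\lambda(Z)\ne0$ if and only if $\core(\lambda)$ is
self-conjugate. In that case
\begin{gather*}
\so_\lambda(Z)=(-1)^\epsilon\sgn(\sigma_\lambda)
\prod_{p=0}^{\floor{(t-2)/2}}s_{\mu_{p,t-1-p}}(Y,\Yb)\times
\begin{cases}1&t\text{ even},\\
\so_{\lambda^{((t-1)/2)}}(Y)&t\text{ odd},\end{cases}\\
\epsilon=\sum_{q=\floor{(t+1)/2}}^{t-1}\binom{n_q+1}2+
\begin{cases}0&t\text{ even},\\ nr&t\text{ odd}.\end{cases}
\end{gather*}
\end{enumerate}
\end{thm}

\begin{rem}
In~\cite{AK} the last sum starts at $\floor{t/2}$, which would give
$\so_\emptyset(Z)=-1$ for $t=3$ and $n=1$. The correction is due to
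Albion~\cite[Theorem~3.4]{Alb23}.
\end{rem}

\begin{eg}\label{eg}
Let $t=3$, $n=1$ and $\lambda=(4,1)$, so that $\beta(\lambda,3)=(6,2,0)$. Then
$(n_0,n_1,n_2)=(2,0,1)$, and the core $(1,1)=(0\,|\,1)$ is symplectic. The
quotient is $((1),\emptyset,\emptyset)$, $\sgn(\sigma_\lambda)=-1$ and
$\epsilon=0$. Hence
$\spc_{(4,1)}(Z)=-s_{(1)}(Y,\Yb)=-(x_1^3+x_1^{-3})$.
\end{eg}

\section{Background results}\label{sec:background}

\subsection{Beta sets}

For the empty partition, $n_p=n$ for all $p$. Given $p<q$ and $0\le k,l<n$, the
permutation $\sigma_\emptyset$ reverses the order of $tk+p$ and $tl+q$ exactly
when $k\le l$. Therefore
\begin{equation}\label{sign0}
\sgn(\sigma_\emptyset)=(-1)^{\binom t2\binom{n+1}2}
=(-1)^{\floor{t/2}\binom{n+1}2}.
\end{equation}

\begin{defn}
Fix $z\in\{-1,0,1\}$ and put $p^*=t-1-z-p$. The orbits of $p\mapsto p^*$ modulo
$t$ split $\{0,\dots,t-1\}$ into \emph{classes} of three kinds:
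\begin{itemize}
\item the \emph{pairs} $\{p,q\}$, always written with $p<q=p^*$;
\item the \emph{middle} class $\{m\}$ with $m^*=m$, present when $t-z$ is odd;
\item the \emph{end} class $\{e\}$ with $e^*=e\pm t$, present when $z\neq0$.
Here $e=t-1$ if $z=1$, and $e=0$ if $z=-1$.
\end{itemize}
We call $\lambda$ \emph{balanced} if $\sum_{p\in C}n_p=|C|\,n$ for every class
$C$.
\end{defn}

\begin{lem}\label{lem:core}
The partition $\core(\lambda)$ is $z$-asymmetric if and only if $\lambda$ is
balanced. In that case its rank is $r=\sum|n_q-n|$, summed over the pairs
$\{p,q\}$.
\end{lem}

\begin{proof}
Write $\core(\lambda)=(\alpha\,|\,\gamma)$ and $d_p=n_p-n$.
By~\cite[Chapter~I, (1.7)]{Mac}, the entries of its beta set that are at least
$tn$ are the numbers $tn+\alpha_i$, and the elements of $\{0,\dots,tn-1\}$
missing from it are the numbers $tn-1-\gamma_i$. So the definition of the core
gives
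\[
\{\alpha_i\}=\bigsqcup_{p=0}^{t-1}\{tk+p:0\le k<d_p\},\qquad
\{\gamma_i-z\}=\bigsqcup_{p=0}^{t-1}\{tk+p^*:0\le k<-d_p\}.
\]
The core is $z$-asymmetric exactly when these two sets are equal, and we
compare them residue by residue. On a pair or middle class $\{p,p^*\}$, they
agree if and only if $\max(d_p,0)=\max(-d_{p^*},0)$ and
$\max(d_{p^*},0)=\max(-d_p,0)$, that is, $d_p+d_{p^*}=0$. The residue $e$ occurs
in neither set if $d_e=0$, and in exactly one of them otherwise. This proves
the equivalence. The rank is $|\{\alpha_i\}|=\sum_p\max(d_p,0)$. When $\lambda$
is balanced, a pair contributes $|d_q|$ to this sum and the other classes
contribute $0$.
\end{proof}

\subsection{Wedge products}

If $W$ has $N$ distinct entries, let $K^W$ be the $N$-dimensional space of
$K$-valued functions on them. A Laurent polynomial defines an element of $K^W$
by evaluation, and we use the same symbol for both. Thus the columns in
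\eqref{weyl} are the vectors $g_k\in K^W$.

\begin{lem}\label{lem:wedge}
Let $L\colon K^W\to V$ be any linear map.
\begin{enumerate}
\item A wedge product of more than $N$ vectors in the image of $L$ is zero.
\item If $\ell(\nu)\le N$ and the denominator in \eqref{weyl} is nonzero, then
\[
\bigwedge_{j=1}^N L(g_{\nu_j+N-j})=\chi^g_\nu(W)\bigwedge_{j=1}^N L(g_{N-j}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The image has dimension at most $N$, which gives (1). When $L$ is the identity,
(2) is a restatement of \eqref{weyl}. Applying $\bigwedge^N L$ gives the general
case.
\end{proof}

Let $f=(f_b)_{b\ge0}$ be one of the four sequences in the table, regarded as
vectors in $K^Z$. Let $F_p(\lambda)$ be the wedge product of the $f_b$ with
$b\in\beta(\lambda,tn)$ and $b\equiv p\pmod t$, in decreasing order of $b$. (An
empty product is $1$.) Put
$F(\lambda)=F_0(\lambda)\wedge\dots\wedge F_{t-1}(\lambda)$. Sorting the columns
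of both determinants in \eqref{weyl} gives
\begin{equation}\label{sorted}
F(\lambda)=\sgn(\sigma_\lambda)\sgn(\sigma_\emptyset)\,
\chi^f_\lambda(Z)\,F(\emptyset),\qquad F(\emptyset)\ne0.
\end{equation}
Finally, $u^t$ is an entry of $Y$ whenever $u$ is an entry of $Z$. So there are
linear maps
\begin{equation}\label{Lp}
L_p\colon K^Y\to K^Z,\qquad (L_pv)(u)=u^p\,v(u^t).
\end{equation}
We write $u$ for the variable on $Z$, and $y$ for the variable on $Y$ or
$(Y,\Yb)$.

\section{Schur factorization}\label{sec:schur}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Here $f_{tk+p}=u^{tk+p}=L_p(y^k)$. If the core is not empty, then some $n_p$
exceeds $n$, so $F_p(\lambda)=0$ by Lemma~\ref{lem:wedge}(1). Otherwise all
$n_p$ equal $n$, and $F_p(\lambda)=s_{\lambda^{(p)}}(Y)F_p(\emptyset)$ by
Lemma~\ref{lem:wedge}(2). Now use \eqref{sorted} and \eqref{sign0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur1}]
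Define $F_p(\lambda)$ and $L_p$ as before, with $tn+1$, $(Z,x)$ and $(Y,x^t)$ in
place of $tn$, $Z$ and $Y$. Choose $c$ with $n_c>n$. If $n_c>n+1$, then
$F_c(\lambda)=0$. If $n_c=n+1$, then
$F_c(\lambda)=s_{\lambda^{(c)}}(Y,x^t)F_c(\kappa)$, where $\kappa=(c)$ has beta
set $(tn+c,tn-1,\dots,0)$.

The image of $L_c$ has dimension at most $n+1$ and contains the indicator
function $\delta$ of $x$, so $F_c(\kappa)$ has $\delta$ as a wedge factor. We
may therefore compute the other $F_p(\lambda)$ modulo $\delta$, that is, in
$K^Z$. As in the previous proof, the product vanishes unless $n_p=n$ for all
$p\ne c$, which means that $\core(\lambda)=\kappa$. In that case
\[
\sgn(\sigma^c_\lambda)\,s_\lambda(Z,x)=\sgn(\sigma^c_\kappa)\,s_\kappa(Z,x)\,
s_{\lambda^{(c)}}(Y,x^t)\prod_{p\ne c}s_{\lambda^{(p)}}(Y).
\]
The sign of $\sigma^c_\kappa$ is \eqref{sign0} times $(-1)^{cn}$, since $n$
entries move past $cn$ others. Finally, $s_\kappa(Z,x)$ is the coefficient of
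$a^c$ in $(1-xa)^{-1}\prod_i(1-x_i^ta^t)^{-1}$, which is $x^c$.
\end{proof}

\section{Symplectic and orthogonal factorization}\label{sec:other}

Put $(z,\eta)=(1,-1)$ for $\spc$, $(z,\eta)=(-1,1)$ for $\oev$, and
$(z,\eta)=(0,-1)$ for $\so$. In all three cases the character is $\chi^f$ with
\[
f_b(u)=u^b+\eta\,u^{-b-z-1},
\]
except that $f_0=1$ when $z=-1$. For each pair $\{p,q\}$, define a linear map
\[
L_{p,q}\colon K^{(Y,\Yb)}\to K^Z,\qquad
(L_{p,q}v)(u)=u^p\,v(u^t)+\eta\,u^{q-t}\,v(u^{-t}).
\]

\begin{lem}\label{lem:fold}
For every $k\ge0$,
\begin{align*}
f_{tk+e}&=L_e(f_k)&&\text{for the end class }\{e\},\\
f_{tk+m}&=L_m(y^k+\eta\,y^{-k-1})&&\text{for the middle class }\{m\},\\
f_{tk+p}&=L_{p,q}(y^k),\quad f_{tk+q}=\eta\,L_{p,q}(y^{-k-1})
&&\text{for a pair }\{p,q\}.
\end{align*}
\end{lem}

\begin{proof}
Since $-p-z-1=p^*-t$, for every residue $p$ we have
\[
f_{tk+p}(u)=u^p\,(u^t)^k+\eta\,u^{p^*}(u^t)^{-k-1}.
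\]
The identities follow from $e^*=e-zt$, from $m^*=m$, and from $p^*=q$, $q^*=p$,
$\eta^2=1$ respectively. For the exceptional column $f_0$ when $z=-1$, the first
identity reads $1=L_0(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Vanishing.} Suppose that $\core(\lambda)$ is not $z$-asymmetric. Then
$\lambda$ is not balanced, by Lemma~\ref{lem:core}. Since $\sum_pn_p=tn$, some
class $C$ contributes more than $|C|\,n$ vectors to $F(\lambda)$. By
Lemma~\ref{lem:fold}, they all lie in the image of a space of dimension
$|C|\,n$. Hence $F(\lambda)=0$, and $\chi^f_\lambda(Z)=0$ by \eqref{sorted}.

\smallskip
\emph{Factorization.} Now suppose that $\core(\lambda)$ is $z$-asymmetric, so
that $\lambda$ is balanced. Lemmas~\ref{lem:fold} and~\ref{lem:wedge}(2) give
\begin{equation}\label{single}
F_e(\lambda)=\chi^f_{\lambda^{(e)}}(Y)\,F_e(\emptyset),\qquad
F_m(\lambda)=F_m(\emptyset)\times
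\begin{cases}\so_{\lambda^{(m)}}(Y)&\eta=-1,\\
\so^-_{\lambda^{(m)}}(Y)&\eta=1.\end{cases}
\end{equation}
For a pair $\{p,q\}$, write $\beta(\lambda^{(p)},n_p)=(k_j)$ and
$\beta(\lambda^{(q)},n_q)=(l_j)$, and put $\tau(a)=\eta^a(-1)^{\binom a2}$.
Apply Lemma~\ref{lem:fold} and reverse the order of the factors of
$F_q(\lambda)$. This shows that $F_p(\lambda)\wedge F_q(\lambda)$ is $\tau(n_q)$
times the wedge product of the vectors $L_{p,q}(y^i)$, where $i$ runs through
\[
(k_1,\dots,k_{n_p},-1-l_{n_q},\dots,-1-l_1)
=\beta(\mu_{p,q},2n)-\bigl(\lambda^{(q)}_1+n_q\bigr).
\]
Multiplication by $y$ has determinant $1$ on $K^{(Y,\Yb)}$, so a common shift of
the $2n$ exponents does not change this wedge product. Applying
Lemma~\ref{lem:wedge}(2) for $\lambda$ and for $\emptyset$, we obtain
\begin{equation}\label{pair}
F_p(\lambda)\wedge F_q(\lambda)=\tau(n_q)\,\tau(n)\,s_{\mu_{p,q}}(Y,\Yb)\,
F_p(\emptyset)\wedge F_q(\emptyset).
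\end{equation}

To multiply these identities, we group the factors of $F(\lambda)$ by class. The
end residue, if present, comes first or last. If there are $h$ pairs, the other
residues occur in the order $p_1,\dots,p_h,m,q_h,\dots,q_1$, with $m$ possibly
absent. Moving $F_m$ to the right of $F_{q_1}$ costs $(-1)^{n\sum n_q}$ in
$F(\lambda)$ and $(-1)^{hn^2}$ in $F(\emptyset)$. By Lemma~\ref{lem:core}, the
ratio of these signs is $(-1)^{nr}$. The products $F_p\wedge F_q$ can then be
pulled out, innermost first, at no cost, because they have even degree $2n$.

By \eqref{sorted}, $\chi^f_\lambda(Z)$ is therefore the product of the
characters in \eqref{single} and \eqref{pair}, one for each class, times
\begin{equation}\label{sign}
\sgn(\sigma_\lambda)\cdot\prod_{\{p,q\}}\tau(n_q)\cdot
\sgn(\sigma_\emptyset)\,\tau(n)^h\times
\begin{cases}(-1)^{nr}&t-z\text{ odd},\\ 1&t-z\text{ even}.\end{cases}
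\end{equation}
These characters are exactly the ones in the statement. None of them is zero,
since each becomes the dimension of a representation, up to sign, at
$Y=(1,\dots,1)$ or at $Y=(-1,\dots,-1)$.

\smallskip
\emph{The sign.} It remains to write out \eqref{sign}. Using \eqref{sign0} and
$\floor{t/2}+\floor{(t-1)/2}=t-1$, we have
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
 &\text{range of }q&h&\tau(a)&\sgn(\sigma_\emptyset)\,\tau(n)^h\\ \hline
\spc&\floor{t/2}\le q\le t-2&\floor{(t-1)/2}&(-1)^{\binom{a+1}2}
 &(-1)^{(t-1)\binom{n+1}2}\\
\oev&\floor{t/2}+1\le q\le t-1&\floor{(t-1)/2}&(-1)^{\binom a2}
 &(-1)^{(t-1)\binom{n+1}2+hn}\\
\so&\floor{(t+1)/2}\le q\le t-1&\floor{t/2}&(-1)^{\binom{a+1}2}&1
\end{array}
\]
In the second row, $\binom{n+1}2+hn=n(n+t-1)/2$ when $t$ is even. So in each
case \eqref{sign} equals $(-1)^\epsilon\sgn(\sigma_\lambda)$ with the stated
$\epsilon$.
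\end{proof}

\begin{eg}
In Example~\ref{eg} the only pair is $\{0,1\}$. With $L=L_{0,1}$ we have
$f_6=L(y^2)$, $f_0=L(1)$ and $f_1=-L(y^{-1})$. In $\bigwedge^2K^{(Y,\Yb)}$,
\[
y^2\wedge1=(x_1^3+x_1^{-3})\,(1\wedge y^{-1}).
\]
Applying $L$ gives $f_6\wedge f_0=(x_1^3+x_1^{-3})\,f_1\wedge f_0$. Hence
$f_6\wedge f_2\wedge f_0=-(x_1^3+x_1^{-3})\,f_2\wedge f_1\wedge f_0$, which is
the value found there.
\end{eg}

\begin{rem}
Lemma~\ref{lem:core} also yields the result of~\cite{AK} that there are
infinitely many symplectic and orthogonal $t$-cores when $t\ge3$. For such $t$
there is a pair $\{p,q\}$. For any $n$, the $t$-core with $n_p=2n$, $n_q=0$ and
all other counts equal to $n$ is $z$-asymmetric of rank $n$.
\end{rem}

\end{document}
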